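\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\w}{\omega}
\newcommand{\ls}{\lesssim}

\begin{document}
\title{Sharp Equipartition of Mass in Nonlinear Schr\"odinger / Gross-Pitaevskii Equations\\ with Degenerate or Multiple Excited States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider small solutions of nonlinear Schr\"odinger / Gross-Pitaevskii equations in $\R^3$ whose potential supports a ground state and an excited state of arbitrary multiplicity. Gang and Weinstein showed that a weak, localized excitation of the ground state gives half of its mass to the limiting soliton. We remove the localization and find the optimal error and range of amplitudes. For the cubic equation, with coupling to radiation at any order $N\ge2$, every small $H^1$ solution of size $\eps$ whose energy lies below the excited level by $C\eps^4$ converges to a ground state of mass
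\[
\cM_\infty=\|P_0\psi_0\|_2^2+\frac{N-1}{N}\,\|P_1\psi_0\|_2^2+O(\eps^4).
\]
Here $P_0$ and $P_1$ project onto the two eigenspaces. A dichotomy describes all remaining small data. For higher powers and $N=2$ the law holds, with no symmetry assumption, when the ratio of excitation to ground state tends to zero. Under a further nondegeneracy condition it fails at every small fixed ratio. Finally, we prove the one-half law for the cubic equation with any number of excited levels, with no non-resonance condition among them.

\section{Introduction}
This paper concerns the nonlinear Schr\"odinger / Gross-Pitaevskii (NLS/GP) equation in $\R^3$,
\begin{equation}\label{NLS}
i\partial_t\psi=H\psi+f(\psi),\qquad H=-\Delta+V,\qquad f(\psi)=g|\psi|^{2\sigma}\psi,\qquad \psi(0)=\psi_0,
\end{equation}
with $\sigma\ge1$ and $g=\pm1$. It models trapped Bose gases and light in nonlinear waveguides. The flow conserves the mass and the energy,
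\[
\cM(\psi)=\|\psi\|_2^2,\qquad \cE(\psi)=\langle H\psi,\psi\rangle+\frac{g}{\sigma+1}\int|\psi|^{2\sigma+2}.
\]
We ask how the mass of a small solution is eventually divided between a soliton and radiation.

Suppose that $H$ has two eigenvalues $e_0<e_1<0$, where $e_1$ may be degenerate. The nonlinearity generates the frequencies
\[
\w_k=e_0+k\nu,\qquad \nu=e_1-e_0,\qquad k\in\mathbb Z .
\]
Let $\w_N$ be the first of them in the continuous spectrum. Through this frequency the excited state decays, feeding both the ground state and the radiation field.

For $N=2$, Soffer and Weinstein \cite{SW2} predicted that the two shares are equal. Gang and Weinstein \cite{GW} proved this for an excitation which is much weaker than the ground state, accompanied by still weaker radiation in a weighted $H^2$ space. For $\sigma>1$ they require the excitation to be bounded by a large power of the ground state amplitude, and $V$ to be radial if $e_1$ is degenerate. Maeda \cite{M} obtained the fraction $(N-1)/N$ for all small data when $e_1$ is simple and the nonlinearity is smooth.

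We prove the law for data in unweighted spaces and for every multiplicity. For the cubic equation the two amplitudes may have any ratio. For $\sigma>1$ we show that it suffices for the ratio to tend to zero, and that this cannot be relaxed. We also treat several excited levels, a problem raised in \cite[\S6.2]{W}. In the two-level case the mechanism is simple. The emitted wave is almost monochromatic, so conservation of energy determines how much mass it carries.

Section \ref{S2} contains the hypotheses and the standard facts that we use. The main theorems are stated in Section \ref{S3} and the first two are proved in Section \ref{S4}. Section \ref{S5} treats several excited levels. Technical constructions and the proof of optimality are in Appendices \ref{AA}--\ref{AC}.

\subsection{Notation}
\begin{itemize}
\item[(1)] $\langle u,v\rangle=\int u\bar v$ and $(u,v)=\mathrm{Re}\langle u,v\rangle$. The derivatives $f',f'',d\Phi,\dots$ are real derivatives.
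\item[(2)] $s=1$ if $\sigma\le2$, and $s=2$ if $\sigma>2$.
\item[(3)] $\Sigma_j=\{u:\langle x\rangle^2u\in H^j\}$. Thus $\Sigma_j\subset W^{j,6/5}$ and $\Sigma_3\subset W^{1,\infty}$. On a time interval, $S^j=L^\infty H^j\cap L^2W^{j,6}$.
\item[(4)] $P_0,P_1,P_c$ are the spectral projections of $H$ onto the ground state, the excited states and the continuous spectrum. We put $P_d=P_0+P_1$ and $\cX=\mathrm{Ran}\,P_1$. The normalized positive ground state of $H$ is $\phi_0$.
\item[(5)] Elements of $\mathrm{Ran}\,P_d$ are written $Z=z_0\phi_0+z=(z_0,z)$ with $z\in\cX$, and $|Z|,|z|$ are their $L^2$ norms. Products such as $z^2$ and $z\bar z$ are pointwise.
\item[(6)] Implicit constants depend only on $V$, $g$ and $\sigma$, unless stated otherwise.
\end{itemize}

\section{Review of the set up}\label{S2}
\subsection{Assumptions on the potential}
\begin{itemize}
\item[(V1)] $V$ is a real Schwartz function, and $0$ is neither an eigenvalue nor a resonance of $H$.
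\item[(V2)] $H$ has exactly two eigenvalues $e_0<e_1<0$. The multiplicity of $e_1$ is arbitrary.
\item[(V3)] $\w_{N-1}<0<\w_N$ for some $N\ge2$. If $\sigma>1$, then $N=2$.
\end{itemize}
We use the following standard consequences of (V1).
\begin{itemize}
\item[(L1)] (Strichartz estimates \cite{KT,Y}.) If $i\partial_tR=HR+P_cF$ on $[t_0,t_1]$ and $R=P_cR$, then $\|R\|_{S^j}\ls\|R(t_0)\|_{H^j}+\|F\|_{L^2W^{j,6/5}}$ for $j=0,1,2$.
\item[(L2)] (Limiting absorption \cite{A}.) For $\tau>0$,
\[
\Gamma_\tau(G)=\pi^{-1}\mathrm{Im}\langle(H-\tau-i0)^{-1}G,G\rangle
\]
is a bounded nonnegative quadratic form on $\Sigma_0$, norm continuous in $\tau$. The spectral measure of $P_cG$ is $\Gamma_\tau(G)\,d\tau$.
\item[(L3)] For $\w<0$, the map $H-\w:\Sigma_3\to\Sigma_1$ is an isomorphism. If $\w$ is an eigenvalue, this holds on the orthogonal complement of its eigenspace.
\end{itemize}
Small data in $H^s$ generate a unique solution in $CH^s\cap L^2W^{s,6}$ on a unit time interval, and $\cM,\cE$ are conserved \cite{C}. If $s=1$, conservation makes the solution global, with $\|\psi(t)\|_{H^1}\ls\|\psi_0\|_{H^1}$.

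\subsection{Bifurcation of ground states from $e_0$}
By (L3) and the implicit function theorem, the problem $H\varphi+bf(\varphi)=\mu\varphi$, $\langle\varphi,\phi_0\rangle=1$, has a real solution $(\varphi(b),\mu(b))\in\Sigma_3\times\R$ near $(\phi_0,e_0)$ for small $b$. It is $C^1$ in $b$, and smooth if $\sigma=1$. For small $a\in\mathbb C$, the nonlinear ground states $Q_a=a\varphi(|a|^{2\sigma})$ satisfy
\begin{equation}\label{Q}
HQ_a+f(Q_a)=\mu Q_a,\qquad |\mu-e_0|+\|d_a(Q_a-a\phi_0)\|_{\Sigma_3}\ls|a|^{2\sigma}.
\end{equation}
We say that $\psi$ \emph{relaxes to a ground state of mass $\cM_\infty$} if there are $z_0(t)\in\mathbb C$ and $R_+\in P_cH^s$ such that, as $t\to\infty$,
\[
\|\psi(t)-Q_{z_0(t)}-e^{-itH}R_+\|_{H^s}\to0,\qquad \cM(Q_{z_0(t)})\to\cM_\infty .
\]

\subsection{Fermi Golden Rule of order $N$}
Let $\xi\in\cX$. If $N=2$, put $G(\xi)=g\binom{\sigma+1}{2}\phi_0^{2\sigma-1}\xi^2$. If $\sigma=1$, put $\varphi_0=\phi_0$ and $\varphi_1=\xi$, and define by induction on $|2k-1|$
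\begin{equation}\label{rec}
G_k=g\sum\varphi_{k_1}\overline{\varphi_{k_2}}\varphi_{k_3},\qquad \varphi_k=(\w_k-H)^{-1}G_k\quad(k<N,\ k\ne0,1).
\end{equation}
The sum is over $k_1-k_2+k_3=k$ with $\sum_j|2k_j-1|=|2k-1|$. Then put $G(\xi)=G_N$, which involves only $2-N\le k_j\le N-1$. The two definitions agree when both apply, and $G$ is homogeneous of degree $N$. We assume
\begin{itemize}
\item[(FGR)] $\Gamma_{\w_N}(G(\xi))>0$ for every $\xi\in\cX\setminus\{0\}$.
\end{itemize}
For $N=2$ this is the hypothesis of \cite{GW}. For simple $e_1$ it is that of \cite{CM2}.

\section{Main Theorems}\label{S3}
In this section (V1)--(V3) and (FGR) are assumed, and $\eps_*>0$ is a sufficiently small constant.

\begin{theorem}\label{T1}
Let $\sigma\ge1$ and $\psi_0=Q_a+v$, where $0<\delta:=|a|\le\eps_*$ and $r:=\|v\|_{H^s}\le\eps_*\delta$. Then $\psi$ is global and relaxes to a ground state of mass
\begin{equation}\label{law1}
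\cM_\infty=\cM(\psi_0)-\|P_cv\|_2^2-\frac1N\|P_1v\|_2^2+O(\delta^{2\sigma}r^2)+O\Big(\frac{r^2}{\delta}\|P_cv\|_{H^1}+\frac{r^4}{\delta^2}\Big).
\end{equation}
The last error term is absent if $\sigma=1$.
\end{theorem}

For the cubic equation, no relation between the amplitudes is needed.

\begin{theorem}\label{T2}
Let $\sigma=1$ and $0<\eps:=\|\psi_0\|_{H^1}\le\eps_*$. Put
\[
J(t)=\|P_0\psi(t)\|_2^2+\frac{N-1}{N}\|P_1\psi(t)\|_2^2,\qquad \kappa=\eps^4+\max\{\cE(\psi_0)-e_1\cM(\psi_0),0\}.
\]
Then $\kappa\ls\eps^4+\|P_c\psi_0\|_{H^1}^2$, and the following hold.
\begin{itemize}
\item[(A)] {\bf Almost conservation:} $|J(t)-J(0)|\ls\kappa$ for all $t\ge0$.
\item[(B)] {\bf Dichotomy:} either $\psi$ relaxes to a ground state of mass $J(0)+O(\kappa)$, or $\|\psi(t)-P_1\psi(t)\|_{H^1}^2\ls\kappa$ for all large $t$.
\item[(C)] {\bf Selection and partition of mass:} if $\|P_0\psi(t)\|_2>\eps^2$ for all $t\ge0$, then $\psi$ relaxes to a ground state of mass
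\begin{equation}\label{law2}
\cM_\infty=\|P_0\psi_0\|_2^2+\frac{N-1}{N}\|P_1\psi_0\|_2^2+O(\eps^4).
\end{equation}
For a suitable constant $C$, this applies whenever $\cE(\psi_0)\le e_1\cM(\psi_0)-C\eps^4$. With a larger $C$, it applies whenever $\|P_0\psi_0\|_2\ge C(\|P_c\psi_0\|_{H^1}+\eps^2)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality]\label{T3}
\begin{itemize}
\item[(A)] For no admissible $V$ can the error in \eqref{law2} be replaced by $o(\eps^4)$.
\item[(B)] Let $\sigma>1$, and assume also that $\Gamma_{\w_3}(\phi_0^{2\sigma-2}\xi^3)>0$ for all $\xi\in\cX\setminus\{0\}$. There is $c>0$ with the following property. Fix a sufficiently small $\vt>0$. If $\delta>0$ is small, depending on $\vt$, and $\psi_0=Q_\delta+v$ with $v\in\cX$ and $|v|=\vt\delta$, then
\[
\cM_\infty\ge\cM(Q_\delta)+\big(\tfrac12+c\vt^2\big)|v|^2 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
{\bf Mass equipartition.} If $\langle v,Q_a\rangle=0$, then $P_0v=O(\delta^{2\sigma}r)$, and \eqref{law1} becomes
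\[
\cM_\infty=\cM(Q_a)+\tfrac{N-1}{N}\|P_1v\|_2^2+o(r^2)\qquad\text{as }\delta\to0,\ r/\delta\to0 .
\]
The data of \cite{GW} satisfy $(v,Q_a)=O(\delta r^2)$ and $\|v-P_1v\|_{H^2}=o(r)$. Hence \eqref{law1} contains the equipartition statement (D) of Theorems 3.1 and 3.2 there. Theorem \ref{T3}(B) shows that for $\sigma>1$ the condition $r/\delta\to0$ and the term $r^4/\delta^2$ are both necessary.
\end{remark}

\begin{remark}
{\bf What is not proved.} For degenerate $e_1$, we do not know whether $\kappa$ can always be replaced by $\eps^4$ in Theorem \ref{T2}(A). The undecided solutions start with $\|P_c\psi_0\|_{H^1}\gg\eps^2$ and at some time have $\|P_0\psi\|_2\le\eps^2$. We do not describe the motion inside $\cX$ in the second alternative of (B). We also do not recover the pointwise decay rates of \cite{GW1,GW}, which rely on weighted data.
\end{remark}

\subsection{Relation to previous work}
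For simple eigenvalues, relaxation and selection of the ground state were proved by Tsai and Yau \cite{TY} and Soffer and Weinstein \cite{SW1}, and in the energy space by Cuccagna and Maeda \cite{CM1,CM2}. Asymptotic stability with degenerate neutral modes is due to Gang and Weinstein \cite{GW1}. For energy space perturbations of a fixed ground state, see \cite{Cu,B}. Degenerate excited states are studied in \cite{GP}.

The closest results are \cite{GW} and Maeda's \cite{M}. Maeda proves \eqref{law2} for a lattice equation with two simple eigenvalues, for all small data that select the ground state, and notes that his proof carries over to the continuous equation. Thus for simple $e_1$ Theorem \ref{T2} should be credited to him, and in that case $\kappa$ is not needed. The new features here are the degenerate case at arbitrary amplitude ratio, the relative error in \eqref{law1}, the optimal range for $\sigma>1$, and Theorem \ref{T4} below.

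The arguments of \cite{GW,M} pass through normal form equations for the mode amplitudes. Ours has two parts.
\begin{itemize}
\item[{\bf Part 1:}] We subtract an approximate solution, a variant of the refined profile of \cite{CM2}, and estimate the remainder in Strichartz norms as in \cite{GNT}. The bound on the resonant source comes from Plancherel's theorem in time, since the mass that it radiates cannot exceed the mass available.
\item[{\bf Part 2:}] We show that the radiation has frequency $\w_N$ up to small errors, and apply conservation of energy. The outcome is a relation of Manley--Rowe type \cite{MR}.
\end{itemize}

\section{Analysis of the radiation and proof of the main theorems}\label{S4}
\subsection{Decomposition of the solution}
The size of the resonant source is
\[
\rho(Z)=|z_0|^{2\sigma+N-3}|z|^N .
\]
If $\sigma=1$, let $\cU=\{|z_0|\ge|Z|^3\}$ and $\vt=0$. If $\sigma>1$, let $\cU=\{z_0\neq0,\ |z|\le\vt|z_0|\}$, where $\vt\le1$ is a parameter. The next result is proved in Appendix \ref{AA}.

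\begin{proposition}\label{profile}
For small $Z$ there are $C^1$ maps $\Phi(Z)\in\Sigma_3$ and $Y(Z)=(Y_0,Y_1)\in\mathrm{Ran}\,P_d$ such that
\begin{itemize}
\item[(P1)] $\Phi(z_0,0)=Q_{z_0}$, $\ \|d(\Phi-Z)\|_{\Sigma_3}\ls|Z|^{2\sigma}$, $\ |Y_0|\ls|Z|^{2\sigma}|z_0|$, $\ |Y_1|\ls|Z|^{2\sigma}|z|$.
\end{itemize}
Put $X=-i(HZ+Y)$ and $F=H\Phi+f(\Phi)-i\,d\Phi[X]$. There are a finite set $\Omega\subset\R\setminus\{0\}$ and $C^1$ maps $F_\w(Z)\in\Sigma_1$, $\w\in\Omega$, with $F_\w(e^{-itH}Z)=e^{-i\w t}F_\w(Z)$, such that for small $Z\in\cU$:
\begin{itemize}
\item[(P2)] $\|F_\w\|_{\Sigma_0}\ls\rho$, $\ \|dF_\w\|_{\Sigma_0}\ls|Z|^{2\sigma}$, $\ \|dF_\w[-iY]\|_{\Sigma_0}\ls|Z|^{2\sigma}\rho$;
\item[(P3)] $\|F\|_{\Sigma_s}\ls\rho$, $\ \|F-\sum_\w F_\w\|_{\Sigma_1}\ls(|Z|^{2\sigma}+\vt)\rho$;
\item[(P4)] $\sum_{\w>0}\Gamma_\w(F_\w)\gtrsim\rho^2$.
\end{itemize}
The only positive element of $\Omega$ is $\w_N$.
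\end{proposition}

By (P1), $P_d\Phi$ is a diffeomorphism near $0$. Hence a solution with $\|\psi(t)\|_{H^s}\le\eps\ll1$ can be written uniquely as
\[
\psi(t)=\Phi(Z(t))+R(t),\qquad R=P_cR,\qquad |Z|+\|R\|_{H^s}\ls\eps,
\]
and $Z$ is $C^1$ in $t$. With $\zeta=\dot Z-X(Z)$ and $\cN=f(\Phi+R)-f(\Phi)$, equation \eqref{NLS} reads
\begin{equation}\label{eqR}
i\partial_tR+i\,d\Phi[\zeta]=HR+F(Z)+\cN .
\end{equation}
We have
\begin{equation}\label{NL}
\|\cN\|_{W^{j,6/5}}\ls\eps^{2\sigma}\|R\|_{W^{j,6}},\qquad j=0,s.
\end{equation}
Indeed, each term produced by the chain rule and the mean value theorem contains $R$ or one of its derivatives, which we place in $L^6$. The other factors have total degree $2\sigma$. Their product is $O(\eps^{2\sigma})$ in $L^{3/2}$, because $H^s\subset L^{3\sigma}$, $\Phi\in\Sigma_3$, and $H^2\subset L^\infty$.

Applying $P_d$ to \eqref{eqR} and using (P1), we obtain for $Z\in\cU$
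\begin{equation}\label{zeta}
|\zeta|\ls\rho+\eps^{2\sigma}\|R\|_6,\qquad \|P_c\,d\Phi[\zeta]\|_{\Sigma_3}\ls\eps^{2\sigma}|\zeta| .
\end{equation}

\subsection{The radiation and its estimate}
The following two lemmas are proved in Appendix \ref{AB}. The first is linear, and its constants do not depend on the time interval.

\begin{lemma}\label{lin}
Let $\Omega\subset\R\setminus\{0\}$ be finite. For $F_\w\in C^1([t_0,t_1];\Sigma_0)$, $\w\in\Omega$, put
\[
w_\w(t)=-i\int_{t_0}^te^{-i(t-t')H}P_cF_\w(t')\,dt',\qquad B=\sum_\w\Big(\|F_\w\|_{L^\infty\Sigma_0}+\|(i\partial_t-\w)F_\w\|_{L^2\Sigma_0}\Big).
\]
\begin{itemize}
\item[(i)] $\|(H-\w)w_\w\|_{L^\infty L^2}\ls B$. In particular $\|w_\w\|_{L^\infty H^1}\ls B$ if $\w<0$.
\item[(ii)] Suppose that $\sum_{\w>0}\Gamma_\w(F_\w(t))\ge c_0\sum_{\w>0}\|F_\w(t)\|_{\Sigma_0}^2$ for all $t$, with $c_0>0$. Then
\[
\sum_{\w>0}\|F_\w\|_{L^2\Sigma_0}\ls_{c_0}\Big\|\sum_\w w_\w(t_1)\Big\|_2+B .
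\]
\end{itemize}
\end{lemma}

For small $\psi$, let $Q_*$ be a ground state with the same mass as $\psi$. The quantity $W(\psi)=\cE(\psi)-\cE(Q_*)$ is conserved.

\begin{lemma}\label{energy}
If $\|\psi\|_{H^s}+|a|\ls\eps\ll1$ and $v=\psi-Q_a$, then
\[
W(\psi)=\langle(H-e_0)v,v\rangle+O(\eps^{2\sigma}\|v\|_{H^1}^2).
\]
\end{lemma}

Take $a=z_0(t)$. By (P1), $v=z+R+O(\eps^{2\sigma}|z|)$ in $H^1$, so
\begin{equation}\label{coer}
W\simeq|z(t)|^2+\|R(t)\|_{H^1}^2 .
\end{equation}
Define
\[
K(t)=\|R(t)\|_2^2+\frac1N|z(t)|^2,\qquad q(R)=\langle(H-\w_N)R,R\rangle .
\]
Since $H-e_0=(H-\w_N)+N\nu$, the lemma also gives
\begin{equation}\label{WK}
W=N\nu K(t)+q(R(t))+O(\eps^{2\sigma}W).
\end{equation}
So $K$ is almost conserved if $q(R)$ is. This is the content of \eqref{qest} below.

\begin{proposition}\label{main}
Let $\eps$ and $\vt$ be small. Suppose that $\|\psi(t)\|_{H^s}\le\eps$ and $Z(t)\in\cU$ on $[t_0,t_1]$. Put $\ell=\sup_{[t_0,t_1]}|z|$ and $\beta=\|R(t_0)\|_{H^s}+\|R(t_1)\|_2+\eps^{2\sigma}\ell$. Then, with norms over $[t_0,t_1]$,
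\begin{align}
\|\rho\|_{L^2}+\|\zeta\|_{L^2}+\|R\|_{S^s}&\ls\beta,\label{apriori}\\
|q(R(t_1))-q(R(t_0))|&\ls\eps^{2\sigma}(\beta+\ell)^2+\vt\beta\|R(t_0)\|_{H^1}+\vt^2\beta^2 .\label{qest}
\end{align}
\end{proposition}

\begin{proof}
Let $\Lambda=\|\rho\|_{L^2}+\|R\|_{S^s}$, which is finite. By \eqref{zeta}, $\|\zeta\|_{L^2}\ls\Lambda$. Apply $P_c$ to \eqref{eqR} and use (L1), (P3), \eqref{NL} and \eqref{zeta}:
\begin{equation}\label{Str}
\|R\|_{S^s}\ls\|R(t_0)\|_{H^s}+\|\rho\|_{L^2}+\eps^{2\sigma}\Lambda .
\end{equation}
We apply Lemma \ref{lin} to the functions $F_\w(Z(t))$. Their covariance under $e^{-itH}$ gives
\[
(i\partial_t-\w)F_\w(Z(t))=i\,dF_\w[-iY+\zeta].
\]
By (P2) and $\rho\ls\eps^{2\sigma}\ell$, we get $B\ls\eps^{2\sigma}(\Lambda+\ell)$. Let $R_{lin}=e^{-i(t-t_0)H}R(t_0)$. The estimates that gave \eqref{Str} also give
\begin{equation}\label{duh}
R=R_{lin}+\sum_\w w_\w+y_0,\qquad \|y_0\|_{L^\infty H^1}\ls(\eps^{2\sigma}+\vt)\Lambda .
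\end{equation}
By (P2) and (P4), the hypothesis of Lemma \ref{lin}(ii) holds, and $\rho\simeq\sum_{\w>0}\|F_\w\|_{\Sigma_0}$. Therefore
\[
\|\rho\|_{L^2}\ls\|R(t_1)\|_2+\|R(t_0)\|_2+\|y_0(t_1)\|_2+B\ls\beta+(\eps^{2\sigma}+\vt)\Lambda .
\]
Together with \eqref{Str} this gives $\Lambda\ls\beta+(\eps^{2\sigma}+\vt)\Lambda$, and \eqref{apriori} follows.

Now let $w=w_{\w_N}$ and $y=y_0+\sum_{\w<0}w_\w$. By (L1) and Lemma \ref{lin}(i),
\[
\|w\|_2\ls\beta,\qquad \|(H-\w_N)w\|_2\ls\eps^{2\sigma}(\beta+\ell),\qquad \|y\|_{H^1}\ls\eps^{2\sigma}(\beta+\ell)+\vt\beta .
\]
Since $q(R_{lin})=q(R(t_0))$, we have
\[
q(R)-q(R(t_0))=\big((H-\w_N)w,\,w+2R_{lin}+2y\big)+2\big((H-\w_N)R_{lin},y\big)+q(y).
\]
Inserting the three bounds proves \eqref{qest}.
\end{proof}

\begin{lemma}\label{relax}
Suppose that the hypotheses of Proposition \ref{main} hold on $[t_0,\infty)$ and that $|z_0|$ is bounded below there. Then $z\to0$, and $\psi$ relaxes to a ground state of mass $\cM(\psi)-\lim_{t\to\infty}K(t)$.
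\end{lemma}

\begin{proof}
The bound \eqref{apriori} holds on $[t_0,\infty)$ with $\beta\ls\eps$. So the source in the equation for $R$ lies in $L^2W^{s,6/5}$, and $e^{itH}R(t)$ has a limit $R_+$ in $H^s$ by (L1). By \eqref{zeta}, $\dot Z$ is bounded. Thus $\rho(Z(t))$ is uniformly continuous and square integrable, so it tends to $0$. Hence $z\to0$ and $\Phi(Z)-Q_{z_0}\to0$. Since $e^{-itH}R_+\rightharpoonup0$ and the $Q_{z_0}$ lie in a compact set,
\[
\cM(\psi)=\cM(Q_{z_0(t)})+\|R_+\|_2^2+o(1).
\]
Finally, $K(t)\to\|R_+\|_2^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We have $v=\Phi(Z(0))-\Phi(a,0)+R(0)$, so (P1) gives
\begin{equation}\label{init}
|z(0)-P_1v|+\|R(0)-P_cv\|_{H^s}\ls\delta^{2\sigma}r .
\end{equation}
Consider an interval $[0,T]$ on which $\|\psi\|_{H^s}\le2\delta\|\phi_0\|_{H^s}$. By \eqref{coer}, $|z|+\|R\|_{H^1}\ls r$ there. Conservation of mass then gives $|z_0|=\delta+O(r)$. Hence $Z\in\cU$, with $\vt=Cr/\delta$ if $\sigma>1$.

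Proposition \ref{main} applies with $\eps\simeq\delta$ and $\beta+\ell\ls r$. In particular $\|R\|_{H^s}\ls r$, so
\[
\|\psi\|_{H^s}\le\delta\|\phi_0\|_{H^s}+O(r+\delta^{2\sigma+1}).
\]
By continuity, $T$ is arbitrary. Now \eqref{WK}, \eqref{qest} and \eqref{init} give, for all $t\ge0$,
\[
K(t)=\|P_cv\|_2^2+\tfrac1N\|P_1v\|_2^2+O\big(\delta^{2\sigma}r^2+\vt r\|P_cv\|_{H^1}+\vt^2r^2\big).
\]
Lemma \ref{relax} completes the proof. \qed

\subsection{Proof of Theorem \ref{T2}}
The solution is global and $O(\eps)$ in $H^1$. By (P1), $\psi=Z+R+O(\eps^3)$, so
\begin{equation}\label{JK}
J(t)=\cM(\psi_0)-K(t)+O(\eps^4).
\end{equation}
At every time,
\begin{equation}\label{EM}
\cE-e_1\cM=-\nu\|P_0\psi\|_2^2+\langle(H-e_1)P_c\psi,P_c\psi\rangle+O(\eps^4),
\end{equation}
and the middle term is comparable to $\|P_c\psi\|_{H^1}^2$. This gives the stated bound on $\kappa$.

Let $\mathcal T=\{t\ge0:\|P_0\psi(t)\|_2\le\eps^2\}$. Call a compact interval \emph{free} if its interior does not meet $\mathcal T$. On a free interval of positive length, $|z_0|\ge\eps^2/2\ge|Z|^3$. So \eqref{WK}, \eqref{qest} and \eqref{JK} show that $J$ varies by $O(\eps^4)$ on every free interval.

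If $\mathcal T$ is empty, this and Lemma \ref{relax} prove \eqref{law2}. By \eqref{EM}, $\mathcal T$ is empty if $\cE\le e_1\cM-C\eps^4$. Evaluating \eqref{EM} at $t=0$ shows that the last condition in (C) implies this inequality. This proves (C).

For $t\in\mathcal T$, \eqref{EM} gives
\begin{equation}\label{zone}
\|P_c\psi(t)\|_{H^1}^2\ls\kappa,\qquad\text{and hence}\qquad J(t)=\tfrac{N-1}{N}\cM(\psi_0)+O(\kappa).
\end{equation}
If $[0,t]$ meets $\mathcal T$, let $t'$ and $t''$ be the first and last points of the intersection. The intervals $[0,t']$ and $[t'',t]$ are free, and $J(t')-J(t'')=O(\kappa)$ by \eqref{zone}. This proves (A).

If $\mathcal T$ is bounded, then Lemma \ref{relax}, \eqref{JK} and (A) give the first alternative in (B). Suppose that $\mathcal T$ is unbounded. Every large $t\notin\mathcal T$ lies in a free interval with both endpoints in $\mathcal T$. On that interval $\beta^2\ls\kappa$ by \eqref{zone}, so \eqref{apriori} gives $\|P_c\psi(t)\|_{H^1}^2\ls\kappa$. Since $\mathcal T\ne\emptyset$, \eqref{EM} gives $\cE-e_1\cM\ge-C\eps^4$. Using \eqref{EM} again at time $t$, we find $\|P_0\psi(t)\|_2^2\ls\kappa$. This is the second alternative. \qed

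\section{Extension to the case of several excited levels}\label{S5}
In this section $\sigma=1$. Gang and Weinstein outline a proof of equipartition for a narrow cluster of excited eigenvalues \cite[\S5]{GW}. Gang \cite{G} proves relaxation for an arbitrary set of excited levels and weighted data, but his main theorem gives no formula for the limiting mass.

\subsection{New assumptions and main theorem}
We keep (V1), and replace (V2), (V3) and (FGR) by the following.
\begin{itemize}
\item[(V2$'$)] $H$ has eigenvalues $e_0<e_1<\dots<e_{\max}<0$, of any multiplicities, and $2e_1>e_0$.
\item[(FGR$'$)] $\Gamma_{2e_j-e_0}(\phi_0\xi^2)>0$ for every $j\ge1$ and every nonzero $\xi\in\ker(H-e_j)$.
\end{itemize}
Now $\cX=\mathrm{Ran}\,P_1$ is the sum of all the excited eigenspaces.

\begin{theorem}\label{T4}
Assume (V1), (V2$'$) and (FGR$'$). Write $\psi_0=Q_a+v$, $\delta=|a|$ and $r=\|v\|_{H^1}$.
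\begin{itemize}
\item[(A)] If $0<\delta\le\eps_*$ and $r\le\eps_*\delta$, then $\psi$ relaxes to a ground state of mass
\begin{equation}\label{law3}
\cM_\infty=\cM(\psi_0)-\|P_cv\|_2^2-\tfrac12\|P_1v\|_2^2+O(\delta^2r^2)+O(r^3/\delta).
\end{equation}
\item[(B)] Suppose also that $2e_{\max}<e_1$, and fix $c>0$. If $0<\|\psi_0\|_{H^1}\le\eps_*(c)$ and $\cE(\psi_0)\le(e_1-c)\cM(\psi_0)$, then the same conclusion holds with $a=\langle\psi_0,\phi_0\rangle$ and without the term $r^3/\delta$. The constants depend on $c$.
\end{itemize}
\end{theorem}

Several frequencies are now radiated, so conservation of energy no longer determines the radiated mass. We replace it by an identity involving a Fourier multiplier in time.

\subsection{Relaxation to the ground state}
We use the profile $\Phi=Q_{z_0}+h$ of Section \ref{A1}, with $\rho=|z_0||z|^2$. It satisfies (P1). By \eqref{res},
\[
F=g\big(\bar z_0\phi_0z^2+2z_0\phi_0z\bar z+z^2\bar z\big)+O\big(|Z|^2(\rho+|z|^3)\big)\quad\text{in }\Sigma_1 .
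\]
Expand $z$ in eigenspaces. The first term has the frequencies $e_i+e_j-e_0>0$, the second $e_0+e_i-e_j<0$, and the third $e_i+e_j-e_k$, where $i,j,k\ge1$.

In case (A), take $\cU=\{z_0\ne0,\ |z|\le\vt|z_0|\}$ and put the third term in the remainder. In case (B) its frequencies are negative. We then include it among the $F_\w$, and take $\cU=\{z_0\ne0,\ |z|\le C|z_0|\}$ and $\vt=0$. Grouping terms of equal frequency, we obtain (P2) and (P3) in both cases.

To check (P4), let $z\ne0$, and let $\xi\ne0$ be its component in the highest occupied level $e_j$. Then $F_{2e_j-e_0}=g\bar z_0\phi_0\xi^2$. So $\sum_{\w>0}\Gamma_\w(F_\w)>0$ by (FGR$'$), and (P4) follows by homogeneity and compactness.

The proofs of \eqref{coer}, \eqref{apriori}, \eqref{init} and Lemma \ref{relax} use only (P1)--(P4), so they remain valid. For all $t\in\R$ we have $|z_0|\simeq\delta$. In case (A) this follows as in the proof of Theorem \ref{T1}. In case (B), $\cE<0$ implies $\|\psi_0\|_{H^1}^2\ls\cM$, and \eqref{EM} holds with ``$\ge$'', which gives $|z_0|^2\gtrsim c\cM$. Thus $\psi$ relaxes, $r\ls\delta$, and on the whole time axis
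\begin{equation}\label{glob}
\|z\|_{L^\infty}+\delta\|z\|_{L^4}^2+\|R\|_{S^1}+\|\zeta\|_{L^2}\ls r,\qquad \|\zeta\|_{L^\infty}\ls\delta^2r .
\end{equation}
By Lemma \ref{relax} and \eqref{init}, it remains to show that $|z|^2+2\|R\|_2^2$ is constant up to the errors in \eqref{law3}.

\subsection{Decomposition into frequency bands}
Replace $\psi$ by $e^{ie_0t}\psi$ and $H$ by $H-e_0$. Let $E_-=e_1-e_0$, $E_+=e_{\max}-e_0$ and $\lambda=-e_0$. Then $E_+<\lambda<2E_-$, so the sets
\[
B_0=[E_--E_+,E_+-E_-],\quad B_{\pm1}=\pm[E_-,E_+],\quad B_2=[\lambda,\infty),\quad B_{-2}=-[2E_-,2E_+]
\]
are disjoint. In case (B), enlarge $B_1$ to $[2E_--E_+,2E_+-E_-]$. The sets remain disjoint, because $2E_+-E_-<\lambda<2E_-$.

Fix a small $\gamma>0$ with $5\gamma<2E_--E_+$. Choose a real function $m$ with $m-2\in C_c^\infty$ and $m=k$ within distance $5\gamma$ of $B_k$. The operator $M=m(i\partial_t)$ is symmetric. It equals $2$ plus convolution with a Schwartz function, so it is bounded on all the space-time norms below. By the \emph{spectrum} of a function of $t$ we mean the support of its Fourier transform, with the convention that $e^{-i\tau t}$ has spectrum $\{\tau\}$.

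Choose $m_0,m_{\pm1}\in C_c^\infty$ equal to $1$ near $\{0\}$ and $\pm[E_-,E_+]$ respectively, and supported within $\gamma$ of these sets. With $h=h_++h_-$ as in \eqref{h}, put
\[
u_0=m_0(i\partial_t)Q_{z_0},\qquad u_{\pm1}=m_{\pm1}(i\partial_t)h_\pm,\qquad \Psi=u_{-1}+u_0+u_1,\qquad u=\psi-\Psi .
\]
The next lemma is proved in Appendix \ref{AB}.

\begin{lemma}\label{band}
For $p=2$ and $p=\infty$, the norms of $Q_{z_0}-u_0$ and $h_\pm-u_{\pm1}$ in $L^p(\R;\Sigma_3)$ are $O(\|\zeta\|_{L^p})$.
\end{lemma}

Together with \eqref{glob}, this gives
\begin{equation}\label{ubounds}
\begin{gathered}
\|u\|_{S^1}+\|u_1\|_{L^\infty\Sigma_3}+\delta\|u_{\pm1}\|_{L^4\Sigma_3}^2\ls r,\qquad \|u_0\|_{L^\infty\Sigma_3}\ls\delta,\\
\|u_{-1}\|_{L^\infty\Sigma_3}+\|\psi-u_0-z-R\|_{L^\infty L^2}\ls\delta^2r .
\end{gathered}
\end{equation}

\subsection{Equipartition of mass}
Let $\chi$ be a real Schwartz function with spectrum in $[-\gamma,\gamma]$ and $\int\chi=1$. Define
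\[
\mathcal K(T)=\int\chi(t-T)\,(M\psi,\psi)\,dt .
\]

\noindent{\bf Step 1: the value of $\mathcal K$.} Since $Mu_0=0$ and $M(\chi(\cdot-T)u_0)=0$, we may replace $\psi$ by $\psi-u_0$ in $\mathcal K$. The function $z+R$ solves the linear equation with a source which is $O(\delta^2r)$ in $L^\infty L^2$. This follows from \eqref{eqR}, \eqref{glob} and $\|\cN\|_2\ls\delta^2\|R\|_6$. Hence
\[
\psi(t)-u_0(t)=e^{-i(t-T)H}(z+R)(T)+O(\delta^2r\langle t-T\rangle)\quad\text{in }L^2 .
\]
On linear solutions $M$ acts as $m(H)=P_1+2P_c$. Therefore
\begin{equation}\label{Kval}
\mathcal K(T)=|z(T)|^2+2\|R(T)\|_2^2+O(\delta^2r^2).
\end{equation}

\noindent{\bf Step 2: the flux.} The function $\chi_T=\chi*\mathbf 1_{[0,T]}$ is Schwartz, is bounded uniformly in $T$, and has spectrum in $[-\gamma,\gamma]$. Since $M$ commutes with $i\partial_t-H$, integration by parts gives
\begin{equation}\label{flux}
\mathcal K(T)-\mathcal K(0)=\int\chi_T\big[(iM\psi,f(\psi))-(iMf(\psi),\psi)\big]\,dt .
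\end{equation}
We insert $\psi=\Psi+u$ and sort the terms by their degree in $u$. Put $\Psi_\theta=\sum_ke^{ik\theta}u_k$ and $\Psi'=\partial_\theta\Psi_\theta|_{\theta=0}$. Then $iM\Psi=\Psi'$ and $iM(\chi_T\Psi)=\chi_T\Psi'$.

\emph{Degree at least two.} Place two factors $u$ in $L^2L^6$ and the other two factors in $L^\infty L^3$. These terms are $O(\delta^2r^2)$.

\emph{Degree zero.} After moving $M$ onto $\chi_T\Psi$, these terms equal
\[
2\int\chi_T(\Psi',f(\Psi))\,dt=\frac g2\,\partial_\theta\Big|_{\theta=0}\iint\chi_T|\Psi_\theta|^4\,dx\,dt .
\]
Consider a monomial of $|\Psi_\theta|^4$ carrying $e^{ik\theta}$ with $k\ge1$. It has more factors with spectrum near $[E_-,E_+]$ than near $-[E_-,E_+]$, and at most one of the latter kind. So its spectrum lies above $2E_--E_+-4\gamma>\gamma$, and its integral against $\chi_T$ is zero. The case $k\le-1$ is the complex conjugate. Hence these terms vanish.

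\emph{Degree one.} Using also the symmetry of $f'(\Psi)$, these terms equal
\[
\int\chi_T\big[(iMu,f(\Psi))-(iMf(\Psi),u)+2(u,f'(\Psi)\Psi')\big]\,dt .
\]
Write $f(\Psi_\theta)$ as a sum of terms $e^{ik\theta}p$, where $p=g\,u_{k_1}\bar u_{k_2}u_{k_3}$ and $k=k_1-k_2+k_3$. Then $f'(\Psi)\Psi'$ is the sum of the $ikp$. So each $p$ contributes
\begin{equation}\label{mono}
\int\chi_T\big[(iMu,p)-(iMp,u)+2(u,ikp)\big]\,dt .
\end{equation}
This vanishes if $Mp=kp$ and $M(\chi_Tp)=k\chi_Tp$. In any case it is $O(r\|p\|_{L^2L^{6/5}})$. There are three kinds of $p$.
\begin{itemize}
\item If $p$ contains $u_0$ or $\bar u_0$, its spectrum is within $3\gamma$ of $B_k$, and \eqref{mono} vanishes.
\item If $p$ contains no such factor but contains $u_{-1}$ or $\bar u_{-1}$, then $\|p\|_{L^2L^{6/5}}\ls\delta r^2$ by \eqref{ubounds}. Its contribution is $O(\delta^2r^2)$.
\item The remaining monomial is $g\,u_1^2\bar u_1$. It contributes $O(r^3/\delta)$ by \eqref{ubounds}. In case (B) its spectrum is within $3\gamma$ of $B_1$, so it contributes nothing.
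\end{itemize}
Thus \eqref{flux} is bounded by the errors in \eqref{law3}, uniformly in $T$. With \eqref{Kval}, this proves Theorem \ref{T4}. \qed

\appendix
\section{Construction of the profile}\label{AA}
\subsection{Terms linear in $z$}\label{A1}
This step holds for all $\sigma\ge1$, under either (V2) or (V2$'$). Write $z_0=|z_0|e^{i\theta}$, $b=|z_0|^{2\sigma}$ and $Q=Q_{z_0}$. We seek linear maps $U_\pm:\cX\to\Sigma_3$ and $L:\cX\to\cX$, commuting with complex conjugation, such that $P_1U_+=I$ and
\begin{align*}
U_+L&=HU_++gb|\varphi(b)|^{2\sigma}\big((\sigma+1)U_++\sigma U_-\big),\\
U_-(2\mu-L)&=HU_-+gb|\varphi(b)|^{2\sigma}\big((\sigma+1)U_-+\sigma U_+\big).
\end{align*}
At $b=0$ a solution is $U_+=I$, $U_-=0$, $L=H|_\cX$. On the eigenspace of $e_j$, the linearization there is
\[
(\dot U_+,\dot L,\dot U_-)\mapsto\big((e_j-H)\dot U_++\dot L,\ (2e_0-e_j-H)\dot U_-\big),\qquad P_1\dot U_+=0 .
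\]
It is invertible by (L3). The implicit function theorem gives a solution which is $C^1$ in $b$, and smooth if $\sigma=1$. Put
\begin{equation}\label{h}
h=h_++h_-=U_+z+e^{2i\theta}U_-\bar z,\qquad X_{lin}=(-i\mu z_0,-iLz).
\end{equation}
Since $U_-=O(b)$, the map $h$ is $C^1$ in $Z$, and smooth if $\sigma=1$. The equations above say that $i\,dh[X_{lin}]=Hh+f'(Q)h$. Hence $\Phi=Q+h$ and $X=X_{lin}$ satisfy (P1), and
\begin{equation}\label{res}
F=f(Q+h)-f(Q)-f'(Q)h=\int_0^1(1-t)f''(Q+th)[h,h]\,dt .
\end{equation}

\subsection{Proof of Proposition \ref{profile} for $\sigma>1$}
We use $\Phi=Q+h$. Let $\phi=z_0\phi_0$. The quadratic term $\frac12f''(\phi)[z,z]$ is a sum of multiples of $z^2$, $z\bar z$ and $\bar z^2$. We take these as the $F_\w$. Their frequencies are $\w_2,\w_0,\w_{-2}$, and $F_{\w_2}=|z_0|^{2\sigma-2}\bar z_0G(z)$. They are homogeneous in $z_0$ and in $z$, so (P1) gives (P2), and (FGR) gives (P4).

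The bound $\|F\|_{\Sigma_s}\ls\rho$ follows from \eqref{res}, since $f\in C^{s+2}$. The second bound in (P3) follows from \eqref{res}, from $\|Q-\phi\|_{\Sigma_3}\ls b|z_0|$ and $\|h-z\|_{\Sigma_3}\ls b|z|$, and from
\begin{equation}\label{lip}
\|f''(\phi+y)-f''(\phi)\|_{W^{1,\infty}}\ls|z_0|^{2\sigma-2}\|y\|_{W^{1,\infty}}\qquad\text{if }\|y\|_{W^{1,\infty}}\ls|z_0| .
\end{equation}
In \eqref{lip}, the only term that needs an argument is $(f'''(\phi+y)-f'''(\phi))\nabla\phi$. The interior gradient estimate and Harnack's inequality give $|\nabla\phi_0|\ls\phi_0$. Moreover, pointwise,
\[
|\phi|\,|f'''(\phi+y)-f'''(\phi)|\ls|y|\,(|\phi|+|y|)^{2\sigma-2}.
\]
This follows from the mean value theorem where $|y|\le|\phi|/2$, and from the homogeneity of $f'''$ elsewhere. \qed

\subsection{Proof of Proposition \ref{profile} for $\sigma=1$}
Consider maps of the form $\sum c_{\alpha\alpha'}(z_0)z^\alpha\bar z^{\alpha'}$. Here the sum is finite, the monomials are in coordinates on $\cX$, and the coefficients are smooth. A term has \emph{degree} $|\alpha|+|\alpha'|$ and \emph{harmonic} $k=|\alpha|-|\alpha'|$. The map is \emph{covariant} if it commutes with $Z\mapsto e^{i\theta}Z$. Equivalently, $c_{\alpha\alpha'}(e^{i\theta}z_0)=e^{i(1-k)\theta}c_{\alpha\alpha'}(z_0)$. Taylor's formula then gives
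\begin{equation}\label{van}
c_{\alpha\alpha'}(z_0)=z_0^{(1-k)}\big(c^0_{\alpha\alpha'}+O(|z_0|^2)\big),
\end{equation}
where $z_0^{(j)}$ means $z_0^j$ for $j\ge0$ and $\bar z_0^{\,|j|}$ for $j<0$.

We construct covariant maps
\[
\Phi=Q+h+\sum_{d=2}^{4N-2}\Phi_d,\qquad X=X_{lin}+\sum_{d=2}^{4N-2}(X_d^0,X_d^1),
\]
where the index $d$ is the degree. We impose three constraints.
\begin{itemize}
\item $\Phi_d$ contains only harmonics $k<N$.
\item For $j=0,1$, the harmonic $j$ of $\Phi_d$ is annihilated by $P_j$.
\item For $j=0,1$, $X_d^j$ contains only the harmonic $j$.
\end{itemize}
The aim is that $F$ contain no term of degree at most $4N-2$ and harmonic less than $N$.

Degrees $0$ and $1$ of $F$ vanish by Section \ref{A1}. For $d\ge2$, the part of degree $d$ is
\begin{equation}\label{Fd}
H\Phi_d+f'(Q)\Phi_d-i\,d\Phi_d[X_{lin}]-i\,d_{z_0}Q[X_d^0]-i\,d_zh[X_d^1]+S_d ,
\end{equation}
where $S_d$ is covariant and is determined by lower degrees. On the harmonic $k$ of a covariant map, $d_{z_0}(\cdot)[-i\mu z_0]$ is multiplication by $-i\mu(1-k)$. After this substitution, \eqref{Fd} contains no $z_0$-derivative of an unknown. For each fixed $z_0$, the vanishing of its harmonics $k<N$ is then a real-linear equation for the finitely many coefficients of $(\Phi_d,X_d^0,X_d^1)$. The equation depends smoothly on $z_0$.

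At $z_0=0$, the operator in this equation acts on the harmonic $k$ as
\[
(H-\w_k)\Phi_d-i\delta_{k0}X_d^0\phi_0-i\delta_{k1}X_d^1 .
\]
For $k<N$ we have $\w_k<0$, and $\w_k$ is an eigenvalue only for $k=0,1$. By (L3), the operator is an isomorphism onto the space of coefficients in $\Sigma_1$. So for small $z_0$ there is a unique solution, and it is smooth in $z_0$. By uniqueness it is covariant, which justifies the substitution. This completes the induction, and (P1) follows from \eqref{van}.

We now estimate $F$, which is covariant. On $\cU$, its terms of degree at least $4N-1$ are $O(|z|^{4N-1})=O(|Z|^2\rho)$. The other terms have harmonic $k\ge N$. By \eqref{van} they are $O(|Z|^2\rho)$, except for the leading Taylor term with degree and harmonic both equal to $N$.

To identify that term, note that a Taylor monomial of harmonic $k$ has total order at least $|2k-1|$ in $Z$. Write the part of $\Phi$ of exactly this order as $z_0^{(1-k)}\tilde\varphi_k(z)$. Then $\tilde\varphi_0=\phi_0$, $\tilde\varphi_1=z$ and $\tilde\varphi_N=0$. The operation $\Phi\mapsto d\Phi[-iY]$ preserves harmonics and raises the total order by at least two. Hence the corresponding part of $F$ is
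\[
z_0^{(1-k)}\big((H-\w_k)\tilde\varphi_k+\tilde G_k\big),
\]
where $\tilde G_k$ is the sum in \eqref{rec} formed from the $\tilde\varphi_j$. This part vanishes for $2-N\le k<N$. By induction $\tilde\varphi_k=\varphi_k$ for these $k$, and the exceptional term is $\bar z_0^{N-1}G(z)$.

Taking $\Omega=\{\w_N\}$ and $F_{\w_N}=\bar z_0^{N-1}G(z)$ gives (P3). As before, (P2) follows from (P1) and homogeneity, and (P4) from (FGR). \qed

\section{Proofs of Lemmas \ref{lin}, \ref{energy} and \ref{band}}\label{AB}
\begin{proof}[Proof of Lemma \ref{lin}]
Integration by parts gives
\[
(H-\w)w_\w(t)=e^{-i(t-t_0)H}P_cF_\w(t_0)-P_cF_\w(t)-i\int_{t_0}^te^{-i(t-t')H}P_c(i\partial_{t'}-\w)F_\w\,dt' .
\]
Now (i) follows from (L1) and from $H\ge0$ on $\mathrm{Ran}\,P_c$.

For (ii), let $\hat F_\w(\tau)=\int_{t_0}^{t_1}e^{i\tau t}F_\w(t)\,dt$ and $\hat F=\sum_\w\hat F_\w$. By (L2), polarization and Fubini's theorem,
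\begin{equation}\label{planch}
\Big\|\sum_\w w_\w(t_1)\Big\|_2^2=\int_0^\infty\Gamma_\tau(\hat F(\tau))\,d\tau .
\end{equation}
Choose $\gamma>0$ so that the intervals $I_\w=[\w-\gamma,\w+\gamma]$ are disjoint and avoid $0$. For $\w>0$, require also that $\|\Gamma_\tau-\Gamma_\w\|\le c_0/2$ on $I_\w$.

The function $(\tau-\w)\hat F_\w$ equals the transform of $(i\partial_t-\w)F_\w$ plus two boundary terms. So Plancherel's theorem gives
\begin{equation}\label{tail}
\int_{\R\setminus I_\w}\|\hat F_\w\|_{\Sigma_0}^2\,d\tau\ls B^2 .
\end{equation}
For $\w>0$ and $\tau\in I_\w$,
\[
\Gamma_\tau(\hat F)\ge\tfrac12\Gamma_\w(\hat F_\w)-\tfrac{c_0}4\|\hat F_\w\|_{\Sigma_0}^2-C\sum_{\w'\ne\w}\|\hat F_{\w'}\|_{\Sigma_0}^2 .
\]
Integrate over $I_\w$ and sum over $\w>0$. By \eqref{tail}, the last term contributes $O(B^2)$, and the integrals of the first two may be extended to $\R$ at the same cost. By Plancherel's theorem and the hypothesis, \eqref{planch} is at least
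\[
\frac{\pi c_0}{2}\sum_{\w>0}\|F_\w\|_{L^2\Sigma_0}^2-CB^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
The ground state $Q_a$ is a critical point of $S=\cE-\mu\cM$, where $\mu=\mu(|a|^{2\sigma})$. We use Taylor's formula, \eqref{Q}, and the bound $\int(|Q_a|+|v|)^{2\sigma}|v|^2\ls\eps^{2\sigma}\|v\|_6^2$. They give
\[
S(Q_a+v)-S(Q_a)=\langle(H-e_0)v,v\rangle+O(\eps^{2\sigma}\|v\|_{H^1}^2).
\]
Write $Q_*=Q_{a_*}$, with $a_*$ of the same phase as $a$. By \eqref{Q},
\[
|a_*-a|\ls\big|\|\psi\|_2-\|Q_a\|_2\big|\le\|v\|_2,\qquad Q_*-Q_a=(a_*-a)\phi_0+O(\eps^{2\sigma}|a_*-a|).
\]
Since $(H-e_0)\phi_0=0$, the same expansion gives $S(Q_*)-S(Q_a)=O(\eps^{2\sigma}\|v\|_2^2)$. Subtract, and note that $W(\psi)=S(\psi)-S(Q_*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{band}]
Each of $Q_{z_0},h_+,h_-$ has the form $A(t)y(t)$. Here $y$ is $z_0$, $z$ or $e^{2i\theta}\bar z$, and $A$ is $\varphi(b)$, $U_+(b)$ or $U_-(b)$. In each case $|y|\ls\delta$ and
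\[
i\dot y=\mathcal L(t)y+O(|\zeta|),
\]
where $\mathcal L$ is $\mu$, $L$ or $2\mu-L$. Thus $\mathcal L=\mathcal L_0+O(\delta^2)$, where $\mathcal L_0$ is $0$, $H|_\cX$ or $-H|_\cX$. The flow of $X_{lin}$ preserves $b=|z_0|^2$, so $\|\dot A\|+\|\dot{\mathcal L}\|\ls\delta|\zeta|$.

Let $\Pi=m_k(i\partial_t)$ be the corresponding cutoff. Its kernel is Schwartz, so
\[
\|[\Pi,A]y\|_{L^p}+\|[\Pi,\mathcal L]y\|_{L^p}\ls\big(\|\dot A\|_{L^p}+\|\dot{\mathcal L}\|_{L^p}\big)\|y\|_{L^\infty}\ls\|\zeta\|_{L^p}.
\]
It therefore suffices to estimate the bounded function $y^\perp=(1-\Pi)y$. It satisfies
\[
(i\partial_t-\mathcal L_0)y^\perp=(\mathcal L-\mathcal L_0)y^\perp+\zeta',\qquad\|\zeta'\|_{L^p}\ls\|\zeta\|_{L^p}.
\]
Choose $\tilde m\in C_c^\infty$ equal to $1$ near the spectrum of $\mathcal L_0$ and supported in the interior of $\{m_k=1\}$. Then $\tilde m(i\partial_t)y^\perp=0$. The smooth symbol $(1-\tilde m(\tau))(\tau-\mathcal L_0)^{-1}$ belongs to $H^1(\R)$, so its kernel $\mathsf k$ is integrable, and
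\[
y^\perp=\mathsf k*\big((\mathcal L-\mathcal L_0)y^\perp+\zeta'\big).
\]
For small $\delta$ this equation has a unique bounded solution. It is given by a Neumann series which converges in both $L^2$ and $L^\infty$. Hence $\|y^\perp\|_{L^p}\ls\|\zeta\|_{L^p}$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{AC}
\noindent{\bf Proof of (A).} Let $\psi_0=\eps(\phi_0+\xi)$, where $\xi\in\cX$ is real and $|\xi|=1$. On bounded time intervals, $\psi=e^{-itH}\psi_0+O(\eps^3)$ in $H^1$. We have $\frac d{dt}\|P_j\psi\|_2^2=2\,\mathrm{Im}\langle f(\psi),P_j\psi\rangle$ for $j=0,1$. The sum of these two expressions is $-2\,\mathrm{Im}\langle f(\psi),P_c\psi\rangle=O(\eps^6)$. Therefore
\[
\dot J=-\frac{2g\eps^4}{N}\Big(\sin\nu t\int(\phi_0^2+\xi^2)\phi_0\xi+\sin2\nu t\int\phi_0^2\xi^2\Big)+O(\eps^6).
\]
Since $\int\phi_0^2\xi^2>0$, there is a fixed $t_1>0$ with $|J(t_1)-J(0)|\gtrsim\eps^4$. The data $\psi(0)$ and $\psi(t_1)$ both satisfy the energy condition in Theorem \ref{T2}(C), and they have the same $\cM_\infty$. So the error in \eqref{law2} is $\gtrsim\eps^4$ for at least one of them.

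\medskip
\noindent{\bf Proof of (B).} Here $r\simeq|v|=\vt\delta$, and $o(1)$ refers to $\delta\to0$ with $\vt$ fixed. All the estimates in the proof of Theorem \ref{T1} hold, and $\|R(0)\|_{H^s}\ls\delta^{2\sigma}r$.

The derivative $f'''$ is homogeneous and locally H\"older continuous of order $\alpha=\min(1,2\sigma-2)$. Expanding \eqref{res} by one more order gives
\[
F=\tfrac12f''(z_0\phi_0)[z,z]+\tfrac16f'''(z_0\phi_0)[z,z,z]+O\big((\vt^{1+\alpha}+o(1))\rho\big)\quad\text{in }\Sigma_0 .
\]
The cubic term splits into pieces with frequencies $\w_3,\w_1,\w_{-1},\w_{-3}$. They satisfy (P2), so $B\ls\delta^{2\sigma}r$ for them as well. The only one with positive frequency is
\[
\tilde F=g\tbinom{\sigma+1}{3}|z_0|^{2\sigma-4}\bar z_0^2\,\phi_0^{2\sigma-2}z^3 ,
\]
whose coefficient is nonzero because $\sigma>1$.

Let $w$ and $\tilde w$ be the Duhamel integrals of $F_{\w_2}$ and $\tilde F$. As in \eqref{duh}, $R=w+\tilde w+y$, with $y\in P_cH^1$ and
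\begin{gather*}
\|w\|_2\ls r,\qquad\|\tilde w\|_2\ls\vt r,\qquad\|y\|_2\ls(\vt^{1+\alpha}+o(1))r,\\
\|(H-\w_2)w\|_2+\|(H-\w_3)\tilde w\|_2\ls\delta^{2\sigma}r .
\end{gather*}
Since $q(y)\ge-\w_2\|y\|_2^2$ and $\w_3-\w_2=\nu$, expanding $q$ gives
\begin{equation}\label{qlow}
q(R(t))\ge\nu\|\tilde w(t)\|_2^2-C(\vt^{2+\alpha}+o(1))r^2 .
\end{equation}

Let $T$ be the first time at which $|z|=|v|/2$. It exists because $z\to0$. Conservation of $W$ and \eqref{WK} give $\|R(T)\|_{H^1}\gtrsim r$. By \eqref{Str}, $\|\rho\|_{L^2(0,T)}\gtrsim r$. On $[0,T]$ we have $\|\tilde F\|_{\Sigma_0}\gtrsim\vt\rho$. So Lemma \ref{lin}(ii), with $\Omega=\{\w_3\}$, gives $\|\tilde w(t)\|_2\gtrsim\vt r$ for all $t\ge T$, once $\delta$ is small.

For small $\vt$, \eqref{qlow} now gives $q(R(t))\gtrsim\vt^2r^2$ for $t\ge T$. By \eqref{WK} and \eqref{init},
\[
\lim_{t\to\infty}K(t)\le\big(\tfrac12-2c\vt^2\big)|v|^2
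\]
for some $c>0$ independent of $\vt$. Finally, $\cM(\psi_0)=\cM(Q_\delta)+(1+o(1))|v|^2$, and Lemma \ref{relax} completes the proof. \qed

\end{document}
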